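\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amscd,mathrsfs}

\newcommand{\kk}{\mathsf{k}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\SA}{\mathscr{A}}
\newcommand{\SB}{\mathscr{B}}
\newcommand{\SC}{\mathscr{C}}
\newcommand{\SD}{\mathscr{D}}
\newcommand{\SE}{\mathscr{E}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\BE}{\mathbf{E}}
\newcommand{\HH}{\mathsf{HH}}
\newcommand{\NHH}{\mathsf{NHH}}
\newcommand{\Hom}{\mathop{\mathsf{Hom}}\nolimits}
\newcommand{\RHom}{\mathop{\mathsf{RHom}}\nolimits}
\newcommand{\Ext}{\mathop{\mathsf{Ext}}\nolimits}
\newcommand{\coh}{\mathsf{coh}}
\newcommand{\opp}{\mathsf{opp}}
\newcommand{\lotimes}{\otimes^{\mathbb{L}}}
\newcommand{\bi}[2]{{#1\text{-}#2}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
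\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Normal Hochschild cohomology via the Yoneda lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kuznetsov's theorem that the fiber of the restriction from the Hochschild cohomology of a smooth projective variety to that of a semiorthogonal component is the normal Hochschild cohomology of the other component. Once the derived category is known to be smooth, the proof uses only the Yoneda lemma and the tensor--Hom adjunction. It works for any DG-category, proper or not, provided that either this category or the removed component is smooth. In particular, the theorem on the height of an exceptional collection holds on projective Gorenstein varieties.
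\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a field $\kk$, with a semiorthogonal decomposition $\BD^b(\coh(X))=\langle\CA,\CB\rangle$. A theorem of Kuznetsov \cite[Theorem~3.3]{Ku} expresses the difference between the Hochschild cohomology of $X$ and of $\CA$ through the objects of $\CB$. Our aim is to give an elementary proof of it.

The theorem is useful because $\CB$ is often explicit while $\CA$ is not. It was applied in \cite{Ku} to quasiphantom categories on surfaces of general type, by Krah \cite{Kr} to a phantom on a rational surface, and by Liu--Shen \cite{LiS} to phantoms coming from DG-quivers.

Here is the statement. Let $\SD$ be an enhancement of $\BD^b(\coh(X))$ and $\SA,\SB\subset\SD$ the induced enhancements of the components. Let $\SD^\vee$ be the dual of the diagonal bimodule; it represents the inverse Serre functor. The normal Hochschild cohomology is $\NHH^\bullet(\SB,\SD)=\SB\lotimes_{\SB^\opp\otimes\SB}\SD^\vee_\SB$, and the theorem provides a distinguished triangle
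\begin{equation*}
\NHH^\bullet(\SB,\SD)\to\HH^\bullet(X)\to\HH^\bullet(\CA)
\end{equation*}
whose second arrow is the restriction. The lowest degree $h$ in which the first term is nonzero is called the height. The restriction is thus bijective in degrees at most $h-2$ and injective in degree $h-1$.

We know of three earlier arguments. Each applies a functor to the triangle which relates the identity to the two projections, and then has to recognize the third term as $\HH^\bullet(\CA)$. The proof in \cite{Ku} takes the projection kernels on $X\times X$ from \cite{Ku11} and the recognition from \cite{Ku09}, and it passes from kernels to bimodules by means of the Eilenberg--Zilber map and edgewise subdivision. An algebraic variant is outlined in \cite[Remark~3.4]{Ku}. There the recognition is singled out as the delicate step, and it calls for an embedding of bimodule categories built from a mutation of $\CA$. The shortest argument is the recent one of Lin--Zhang \cite[Theorem~2.2]{LZ}, who treat smooth and proper DG-categories and allow coefficients. They write Hochschild cohomology as a trace involving the inverse Serre functor, both for $\SD$ and for $\SA$. This uses Shklyarov's duality theorems \cite{Sh} and the smoothness and properness of both categories. They then use cyclicity of the trace and a formula relating the two Serre functors to the two adjoints of the embedding of $\SA$, and finally identify the resulting arrow with the restriction.

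We replace the recognition step by the following observation (Lemma~\ref{key}): \emph{if a bimodule vanishes whenever its covariant argument lies in $\SB$, then its Hochschild cohomology does not change under restriction to $\SA$.} To see this one restricts the two arguments one after the other and applies the Yoneda lemma. No kernels, mutations, Serre functors or finiteness properties of $\SA$ are involved, and the arrow in question is the restriction from the outset. It follows that for any DG-category the fiber of the restriction is $\HH^\bullet(\SD,\SD\lotimes_\SB\SD)$. To obtain the theorem it remains to move the tensor product outside, which is possible when either $\SD$ or $\SB$ is smooth. This is the whole proof; it occupies Sections~\ref{ss-hh} and~\ref{ss-normal}.

The variety enters through two known facts: $\SD$ is smooth, and $\SD^\vee$ represents the inverse Serre functor (see \cite{To,Sh,Ku,LS}). A large part of the work in \cite{Ku} goes into the comparison of kernels and bimodules behind these facts, so we do not quote them. We prove both in Section~\ref{ss-cech}, with the cup product of \v{C}ech cochains in place of the cosimplicial constructions. For the theorem on the height even this can be skipped, because an exceptional collection is always a smooth category. As a result that theorem extends to singular Gorenstein varieties (Theorem~\ref{height}).

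Several ingredients are borrowed. The bimodule $\SD\lotimes_\SB\SD$, its relation to normal Hochschild cohomology for smooth $\SD$, and the reduced bar complex all come from \cite{Ku}. For ordinary algebras, triangles like the one in Proposition~\ref{fiber} were found by Koenig--Nagase \cite{KN} and Han \cite[\S6]{Han}; see also Lowen \cite[\S5]{Lo}. Lemma~\ref{key} is a variant, with coefficients, of the criteria of Keller \cite{Ke03} and Lowen--Van den Bergh \cite[\S4]{LV} for a restriction of Hochschild complexes to be a quasiisomorphism. Our contribution is to notice that this lemma suffices, together with the short treatment of the \v{C}ech enhancement.

\section{Preliminaries}

\subsection{DG-categories and bimodules}

We use the basic formalism of \cite{Ke94}. All DG-categories are small and linear over an arbitrary field $\kk$. The homotopy category of $\SD$ is denoted by $[\SD]$. We write $\SD(x,y)=\Hom_\SD(y,x)$. Left modules are covariant and right modules are contravariant, so $h_x=\SD(-,x)$ is a left module and $h^x=\SD(x,-)$ is a right module. The Yoneda lemma says that for a left module $N$
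\begin{equation}\label{yoneda}
\RHom_\SD(h_x,N)\cong N(x)\cong h^x\lotimes_\SD N.
\end{equation}

A $\SC$-$\SD$-bimodule $M(x,y)$ is covariant in $x\in\SC$ and contravariant in $y\in\SD$. We write $\RHom_\bi{\SC}{\SD}$ for derived morphisms of such bimodules. Let $\SC\subset\SD$ be a full subcategory. By the tensor--Hom adjunction, restriction of the second argument to $\SC$ has the left adjoint $-\lotimes_\SC\SD$, and restriction of the first argument to $\SC$ has the right adjoint $\RHom_\SC(\SD,-)$, where
\begin{equation*}
\RHom_\SC(\SD,M)(x,y)=\RHom_\SC(h_x|_\SC,M(-,y)).
\end{equation*}
The restriction of both arguments of $M$ is denoted by $M_\SC$. Restrictions are omitted from the notation when the context determines them.

A $\SD$-bimodule is {\sf perfect} if it lies in the thick subcategory of the derived category generated by the {\sf representable} bimodules
\begin{equation*}
(h_u\otimes h^v)(x,y)=\SD(x,u)\otimes_\kk\SD(v,y).
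\end{equation*}
The category $\SD$ is {\sf smooth} if the diagonal bimodule $\SD$ is perfect. For bimodules the Yoneda lemma reads
\begin{equation}\label{yoneda2}
\RHom_\bi{\SD}{\SD}(h_u\otimes h^v,M)\cong M(u,v),\qquad
(h_u\otimes h^v)\lotimes_{\SD^\opp\otimes\SD}M\cong M(v,u).
\end{equation}
The {\sf dual} of $M$ is the bimodule $M^\vee(v,u)=\RHom_\bi{\SD}{\SD}(M,h_u\otimes h^v)$. By \eqref{yoneda2},
\begin{equation}\label{dualrep}
(h_x\otimes h^y)^\vee\cong h_y\otimes h^x.
\end{equation}
By {\sf d\'evissage} we mean the fact that the objects on which a morphism of triangulated functors is invertible form a thick subcategory.

\subsection{Semiorthogonal decompositions}

Only two properties of a decomposition will matter.

\begin{definition}
Full subcategories $\SA,\SB$ of a DG-category $\SD$ form a {\sf semiorthogonal pair} if
\begin{itemize}
\item[(S1)] the complex $\SD(a,b)=\Hom_\SD(b,a)$ is acyclic for all $a\in\SA$, $b\in\SB$;
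\item[(S2)] a left $\SD$-module which is acyclic on $\SA$ and on $\SB$ is acyclic.
\end{itemize}
\end{definition}

If $\SD$ is pretriangulated, then by \eqref{yoneda} the objects on which a given left module is acyclic form a thick subcategory of $[\SD]$. So (S2) holds as soon as $\SA$ and $\SB$ together generate $[\SD]$. In particular, a semiorthogonal decomposition $[\SD]=\langle\CA,\CB\rangle$ gives a semiorthogonal pair, and so does any choice of generating sets in $\CA$ and $\CB$.

\subsection{The \v{C}ech enhancement}\label{ss-cech}

The purpose of this subsection is Proposition~\ref{geometry}. A reader who knows it can go on to Section~\ref{s-nhh}.

Let $X$ be smooth and projective of dimension $d$, and let $U_1,\dots,U_r$ be an affine open covering. For $I=\{i_0<\dots<i_p\}$ let $j_I\colon U_I\to X$ be the embedding of the corresponding intersection. The \v{C}ech resolution $\CC$ of $\CO_X$ has the quasicoherent terms $\CC^p=\bigoplus_{|I|=p+1}j_{I*}\CO_{U_I}$. It is an associative DG-algebra over $\CO_X$ with respect to the cup product
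\begin{equation*}
(fg)_{i_0\dots i_{p+q}}=f_{i_0\dots i_p}\,g_{i_p\dots i_{p+q}},
\end{equation*}
and its unit $\CO_X\to\CC$ is a quasiisomorphism. For a bounded complex $F$ of quasicoherent sheaves, $\Gamma(X,F\otimes\CC)$ is the \v{C}ech complex, which computes the hypercohomology of $F$. Tensor factors are always permuted with the Koszul sign.

The objects of the {\sf \v{C}ech enhancement} $\SD$ of $\BD^b(\coh(X))$ are the bounded complexes of vector bundles, and
\begin{equation*}
\SD(x,y)=\Gamma(X,x\otimes\CC\otimes y^\vee).
\end{equation*}
Morphisms are composed by contracting $y^\vee\otimes y$ and multiplying in $\CC$. (In \cite{Ku} the cochains are indexed by arbitrary tuples. Keeping only the increasing ones is a quasiequivalence which commutes with twists by line bundles.)

By the same rule, morphisms of $\SD$ act $\CO_X$-linearly on the complexes $x\otimes\CC$ from the left and on the complexes $\CC\otimes y^\vee$ from the right. So a bounded complex $K$ of coherent sheaves on $X\times X$ defines a $\SD$-bimodule
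\begin{equation*}
\Phi(K)(x,y)=\Gamma\bigl(X\times X,\ p_1^*(x\otimes\CC)\otimes K\otimes p_2^*(\CC\otimes y^\vee)\bigr).
\end{equation*}
Its terms are finite sums of spaces of sections over the affine sets $U_I\times U_J$. Hence $\Phi$ is exact in $K$ and defines a triangulated functor on $\BD^b(\coh(X\times X))$. For the same reason
\begin{equation}\label{box}
\Phi(u^\vee\boxtimes v)=h_u\otimes h^v\qquad\text{for all $u,v\in\SD$.}
\end{equation}

\begin{lemma}\label{diagonal}
Let $\Delta\colon X\to X\times X$ be the diagonal and $L$ a shift of a line bundle on $X$. Then $\Phi(\Delta_*L)$ is quasiisomorphic to the bimodule $(x,y)\mapsto\SD(x\otimes L,y)$.
\end{lemma}

\begin{proof}
Multiplication in $\CC$ gives a map
\begin{equation*}
\Phi(\Delta_*L)(x,y)=\Gamma(X,x\otimes\CC\otimes L\otimes\CC\otimes y^\vee)\to\Gamma(X,x\otimes L\otimes\CC\otimes y^\vee),
\end{equation*}
which is a morphism of bimodules by associativity. As a map of complexes it has a right inverse, given by the unit of the first factor $\CC$. This right inverse is the map of \v{C}ech complexes induced by the quasiisomorphism $x\otimes L\otimes y^\vee\to x\otimes\CC\otimes L\otimes y^\vee$. So both maps are quasiisomorphisms.
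\end{proof}

\begin{proposition}\label{geometry}
The \v{C}ech enhancement $\SD$ is smooth, and $\SD^\vee$ is quasiisomorphic to the bimodule $(x,y)\mapsto\Hom_\SD(y,S^{-1}x)$, where $S^{-1}x=x\otimes\omega_X^{-1}[-d]$.
\end{proposition}

\begin{proof}
We start with a standard truncation argument (compare \cite{BV}). Every coherent sheaf $F$ on $X\times X$ fits into an exact sequence
\begin{equation*}
0\to Z\to R_{2d}\to\dots\to R_0\to F\to0,
\end{equation*}
where each $R_i$ is a finite sum of bundles $\CO(-m)\boxtimes\CO(-m)$. As $X\times X$ is smooth and projective of dimension $2d$, we have $\Ext^{2d+1}(F,Z)=0$, so in the derived category $F$ is a direct summand of $R_\bullet$. Thus the objects $u^\vee\boxtimes v$ generate $\BD^b(\coh(X\times X))$ as a thick subcategory, and by \eqref{box} every $\Phi(K)$ is perfect. Since $\SD\cong\Phi(\Delta_*\CO_X)$ by Lemma~\ref{diagonal}, the category $\SD$ is smooth.

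Now represent the objects of $\BD^b(\coh(X\times X))$ by bounded complexes of vector bundles $K$. Let $K^\dagger$ be the pullback of $K^\vee$ under the exchange of the factors, so that
\begin{equation*}
\Phi(K^\dagger)(v,u)=\Gamma\bigl(X\times X,\ p_2^*(v\otimes\CC)\otimes K^\vee\otimes p_1^*(\CC\otimes u^\vee)\bigr).
\end{equation*}
Contract $K^\vee$ with $K$, multiply $x\otimes\CC$ by $\CC\otimes u^\vee$ on the first copy of $X$, and multiply $v\otimes\CC$ by $\CC\otimes y^\vee$ on the second. The result is a pairing
\begin{equation*}
\Phi(K^\dagger)(v,u)\otimes_\kk\Phi(K)(x,y)\to\SD(x,u)\otimes_\kk\SD(v,y).
\end{equation*}
By associativity it respects the action of $\SD$ in each of the four variables. It therefore defines a morphism $\Phi(K^\dagger)\to\Phi(K)^\vee$, natural in $K$. When $K$ is an exterior product, the pairing is composition in $\SD$ and this morphism is the isomorphism \eqref{dualrep}. By d\'evissage it is an isomorphism for all $K$.

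The diagonal is a regular embedding with normal bundle $T_X$, so the Koszul complex gives $(\Delta_*\CO_X)^\dagger\cong\Delta_*\omega_X^{-1}[-d]$, see \cite[III.7]{Ha}. Hence $\SD^\vee\cong\Phi(\Delta_*\omega_X^{-1}[-d])$, and Lemma~\ref{diagonal} finishes the proof.
\end{proof}

\section{Normal Hochschild cohomology}\label{s-nhh}

In the first two subsections $\SD$ is any DG-category with a semiorthogonal pair $\SA,\SB$.

\subsection{Hochschild cohomology and restriction}\label{ss-hh}

The {\sf Hochschild cohomology} with coefficients in a bimodule $M$ is the complex $\HH^\bullet(\SD,M)=\RHom_\bi{\SD}{\SD}(\SD,M)$, and $\HH^\bullet(\SD)=\HH^\bullet(\SD,\SD)$. For $X$ and for a component of its derived category one uses the enhancements. The diagonal bimodule of $\SD$ restricts to that of $\SA$, so restriction of bimodules gives the {\sf restriction morphism}
\begin{equation*}
\HH^\bullet(\SD,M)\to\HH^\bullet(\SA,M_\SA).
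\end{equation*}
In terms of bar resolutions, it evaluates a Hochschild cochain on morphisms of $\SA$ only.

\begin{lemma}\label{key}
Let $P$ be a $\SD$-bimodule such that $P(b,y)$ is acyclic for all $b\in\SB$ and $y\in\SD$. Then the restriction $\HH^\bullet(\SD,P)\to\HH^\bullet(\SA,P_\SA)$ is an isomorphism.
\end{lemma}

\begin{proof}
Restrict one argument at a time:
\begin{equation*}
\RHom_\bi{\SD}{\SD}(\SD,P)\to\RHom_\bi{\SA}{\SD}(\SD,P)\to\RHom_\bi{\SA}{\SA}(\SA,P).
\end{equation*}
By adjunction, the second arrow is induced by the counit $\SA\lotimes_\SA\SD\to\SD$, which is an isomorphism of $\SA$-$\SD$-bimodules. The first arrow is induced by the unit $P\to\RHom_\SA(\SD,P)$, that is, by the maps
\begin{equation*}
P(x,y)\to\RHom_\SA(h_x|_\SA,P(-,y)).
\end{equation*}
For $x\in\SA$ this is an isomorphism by \eqref{yoneda}. For $x\in\SB$ the source is acyclic by assumption, and the target is acyclic because $h_x|_\SA$ is, by (S1). Applying (S2) to the cone for each fixed $y$, we see that the unit is an isomorphism.
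\end{proof}

\begin{proposition}\label{fiber}
For every $\SD$-bimodule $M$ the restriction morphism fits into a distinguished triangle
\begin{equation*}
\HH^\bullet(\SD,\SD\lotimes_\SB M)\to\HH^\bullet(\SD,M)\to\HH^\bullet(\SA,M_\SA).
\end{equation*}
\end{proposition}

\begin{proof}
Complete the action map to a triangle $\SD\lotimes_\SB M\to M\to P$. The value of its first term at $(x,y)$ is $h^x|_\SB\lotimes_\SB M(-,y)$. For $x\in\SB$ this maps isomorphically to $M(x,y)$ by \eqref{yoneda}, so Lemma~\ref{key} applies to $P$. For $x\in\SA$ it is acyclic by (S1), so $M_\SA\to P_\SA$ is an isomorphism. We obtain a commutative square
\begin{equation*}
\begin{CD}
\HH^\bullet(\SD,M) @>>> \HH^\bullet(\SD,P)\\
@VVV @VV{\cong}V\\
\HH^\bullet(\SA,M_\SA) @>{\cong}>> \HH^\bullet(\SA,P_\SA)
\end{CD}
\end{equation*}
It identifies the left arrow with the top one, whose fiber is $\HH^\bullet(\SD,\SD\lotimes_\SB M)$.
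\end{proof}

\subsection{The normal bimodule}\label{ss-normal}

\begin{definition}[Kuznetsov]
The {\sf normal bimodule} of $\SB$ in $\SD$ is the restriction $\SD^\vee_\SB$ of $\SD^\vee$. The {\sf normal Hochschild cohomology} is $\NHH^\bullet(\SB,\SD)=\SB\lotimes_{\SB^\opp\otimes\SB}\SD^\vee_\SB$.
\end{definition}

\begin{theorem}\label{main}
If $\SD$ or $\SB$ is smooth, then the restriction morphism fits into a distinguished triangle
\begin{equation*}
\NHH^\bullet(\SB,\SD)\to\HH^\bullet(\SD)\to\HH^\bullet(\SA).
\end{equation*}
\end{theorem}

\begin{proof}
For a $\SB$-bimodule $N$ and a $\SD$-bimodule $M$ there is a natural morphism
\begin{equation}\label{theta}
N\lotimes_{\SB^\opp\otimes\SB}(M^\vee)_\SB\to\RHom_\bi{\SD}{\SD}(M,\ \SD\lotimes_\SB N\lotimes_\SB\SD).
\end{equation}
To define it, take $N$ and $M$ to be h-projective. An element $n\in N(u,v)$ gives the map $h_u\otimes h^v\to\SD\otimes_\SB N\otimes_\SB\SD$ which inserts $n$ in the middle, and we compose it with an element of $M^\vee(v,u)=\Hom(M,h_u\otimes h^v)$.

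If $N=h_u\otimes h^v$ with $u,v\in\SB$, then \eqref{yoneda} and \eqref{yoneda2} identify \eqref{theta} with the identity of $M^\vee(v,u)$. If $M=h_x\otimes h^y$, then \eqref{yoneda2} and \eqref{dualrep} identify it with the identity of $h^x\lotimes_\SB N\lotimes_\SB h_y$. By d\'evissage, \eqref{theta} is an isomorphism whenever $N$ or $M$ is perfect. For $N=\SB$ and $M=\SD$ this gives
\begin{equation*}
\NHH^\bullet(\SB,\SD)\cong\HH^\bullet(\SD,\SD\lotimes_\SB\SD),
\end{equation*}
and we conclude by Proposition~\ref{fiber}.
\end{proof}

\begin{corollary}[{\cite[Theorem~3.3]{Ku}}]\label{kuz}
Let $X$ be a smooth projective variety with \v{C}ech enhancement $\SD$. For any semiorthogonal decomposition $\BD^b(\coh(X))=\langle\CA,\CB\rangle$ the restriction morphism fits into a distinguished triangle
\begin{equation*}
\SB\lotimes_{\SB^\opp\otimes\SB}\SD^\vee_\SB\to\HH^\bullet(X)\to\HH^\bullet(\CA),
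\end{equation*}
where $\SB$ is the induced enhancement of $\CB$ and $\SD^\vee_\SB(x,y)\cong\Hom_\SD(y,S^{-1}x)$ as a bimodule.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{main} with Proposition~\ref{geometry}.
\end{proof}

Any two enhancements of $\BD^b(\coh(X))$ are quasiequivalent by \cite{LO}. So all of them are smooth, and Theorem~\ref{main} applies to each. The next two remarks compare our triangle with those in the literature and are not used in any proof.

\begin{remark}
The triangle in \cite{Ku} is obtained by applying $\RHom(\Delta_*\CO_X,-)$ to the triangle of projection kernels $K_\CB\to\Delta_*\CO_X\to K_\CA$. It is isomorphic to ours. Indeed, $\Phi$ is fully faithful on exterior products by \eqref{box}, \eqref{yoneda2} and the K\"unneth formula, and hence everywhere by d\'evissage. With our order of the factors, $K_\CB$ and $K_\CA$ lie in the thick subcategories generated by the objects $u^\vee\boxtimes b$ with $b\in\SB$ and $u^\vee\boxtimes a$ with $a\in\SA$, respectively. So \eqref{box} gives $\Phi(K_\CB)\lotimes_\SB\SD\cong\Phi(K_\CB)$ and $\Phi(K_\CA)\lotimes_\SB\SD=0$. Therefore $\Phi(K_\CB)\cong\SD\lotimes_\SB\SD$, compatibly with the maps to $\SD$, and the first arrows of the two triangles agree.
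\end{remark}

\begin{remark}
Let $\SD$ be smooth. The isomorphism \eqref{theta}, with $\SD$ in the role of $\SB$, shows that $\HH^\bullet(\SD,-)\cong-\lotimes_{\SD^\opp\otimes\SD}\SD^\vee$. So for any bimodule $M$ the first term in Proposition~\ref{fiber} is $\SB\lotimes_{\SB^\opp\otimes\SB}(M\lotimes_\SD\SD^\vee)_\SB$. For proper $\SD$ and perfect $M$ this recovers the version with coefficients \cite[Theorem~2.2]{LZ}.
\end{remark}

\subsection{Exceptional collections}\label{ss-exc}

From now on $\SD$ is a pretriangulated DG-category such that all graded spaces $\Ext^\bullet(x,y)$ are finite-dimensional and $[\SD]$ has a Serre functor $S$. An example is any enhancement of the category of perfect complexes on a projective Gorenstein variety $X$, with $S=-\otimes\omega_X[\dim X]$. We do not assume that $\SD$ is smooth, and the proofs below do not use Section~\ref{ss-cech}.

\begin{lemma}\label{serre}
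For $u,v\in\SD$ the cohomology of $\SD^\vee(v,u)$ is $\Ext^\bullet(u,S^{-1}v)$.
\end{lemma}

\begin{proof}
By \eqref{yoneda}, the trace $\Hom_{[\SD]}(u,Su)\to\kk$ defines a morphism of left modules $h_u\to\Hom_\kk(h^{Su},\kk)$. It is a quasiisomorphism by Serre duality. Finite-dimensionality then gives $h_u\otimes h^v\cong\Hom_\kk(h^{Su},h^v)$, and by the tensor--Hom adjunction
\begin{equation*}
\SD^\vee(v,u)\cong\RHom_\bi{\SD}{\SD}\bigl(\SD,\Hom_\kk(h^{Su},h^v)\bigr)\cong\RHom_\SD(h^{Su},h^v).
\end{equation*}
The cohomology of the last complex is $\Ext^\bullet(Su,v)\cong\Ext^\bullet(u,S^{-1}v)$.
\end{proof}

Let $E_1,\dots,E_n$ be an exceptional collection in $[\SD]$. Let $\SE\subset\SD$ be the full subcategory on these $n$ objects, and $\SA$ the full subcategory on the objects of $\CA=\langle E_1,\dots,E_n\rangle^\perp$. Then $[\SD]=\langle\CA,E_1,\dots,E_n\rangle$, so $\SA,\SE$ is a semiorthogonal pair.

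\begin{proposition}\label{exc}
The category $\SE$ is smooth. There is a spectral sequence converging to $\NHH^{q-p}(\SE,\SD)$ whose term $\BE_1^{-p,q}$ is the component of degree $q$ in
\begin{equation*}
\bigoplus_{a_0<\dots<a_p}\Ext^\bullet(E_{a_0},E_{a_1})\otimes\dots\otimes\Ext^\bullet(E_{a_{p-1}},E_{a_p})\otimes\Ext^\bullet(E_{a_p},S^{-1}E_{a_0}).
\end{equation*}
\end{proposition}

\begin{proof}
Consider the subcategory of $\SE$ which contains all morphisms $E_i\to E_j$ for $i<j$, the multiples of the identity for $i=j$, and only zero for $i>j$. Its embedding is a quasiequivalence, so we may use it in place of $\SE$. The normalized bar resolution of its diagonal bimodule is
\begin{equation*}
\bigoplus_{p=0}^{n-1}\ \bigoplus_{a_0<\dots<a_p}h_{E_{a_p}}\otimes\SD(E_{a_p},E_{a_{p-1}})\otimes\dots\otimes\SD(E_{a_1},E_{a_0})\otimes h^{E_{a_0}}[p].
\end{equation*}
The filtration by $p$ is finite. Its quotients are finite sums of representable bimodules tensored with complexes with finite-dimensional cohomology, so the diagonal is perfect. By \eqref{yoneda2}, tensoring with $\SD^\vee_\SE$ replaces the two outer factors by $\SD^\vee(E_{a_0},E_{a_p})$. The same filtration now gives the spectral sequence, and Lemma~\ref{serre} gives its first page.
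\end{proof}

For the \v{C}ech enhancement of a smooth variety, Proposition~\ref{geometry} turns the filtered complex in this proof into the bicomplex of \cite[Proposition~3.7]{Ku}.

\section{Height and pseudoheight}

We keep the assumptions of Section~\ref{ss-exc}. Following \cite{Ku}, the {\sf height} of the collection is the least $t$ with $\NHH^t(\SE,\SD)\ne0$. Its {\sf pseudoheight} is the least value of $q-p$ with $\BE_1^{-p,q}\ne0$. For smooth projective varieties the following statement is \cite[Theorem~4.2 and Corollary~4.6]{Ku}.

\begin{theorem}\label{height}
Let $h$ be the height or the pseudoheight of $E_1,\dots,E_n$. Then the restriction $\HH^t(\SD)\to\HH^t(\SA)$ is bijective for $t\le h-2$ and injective for $t=h-1$. In particular, this holds for every exceptional collection of perfect complexes on a projective Gorenstein variety.
\end{theorem}

\begin{proof}
The category $\SE$ is smooth by Proposition~\ref{exc}, so Theorem~\ref{main} gives exact sequences
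\begin{equation*}
\NHH^t(\SE,\SD)\to\HH^t(\SD)\to\HH^t(\SA)\to\NHH^{t+1}(\SE,\SD).
\end{equation*}
It remains to note that $\NHH^t(\SE,\SD)=0$ for $t<h$. For the height this is the definition, and for the pseudoheight it follows from the spectral sequence.
\end{proof}

\end{document}
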